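\documentclass{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\pr}[2]{(#1\mid #2)}

\begin{document}
\pagestyle{plain}

\title{Exact bounds and stability for maximal induced matchings in triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Basavaraju, Heggernes, van 't Hof, Saei, and Villanger showed that a triangle-free graph on $n$ vertices has at most $3^{n/3}$ maximal induced matchings, which is tight when $6$ divides $n$. We determine the exact maximum and all extremal graphs for every $n\ge4$. We also prove the sharp bound $9^t\,6^{(n-6t)/5}$, where $t$ is the largest number of disjoint and pairwise non-adjacent copies of $K_{3,3}$ in the graph. In particular, the optimal base for triangle-free planar graphs is $6^{1/5}\approx1.4310$. Finally, for all large $n$ we find the unique connected triangle-free graph with the most maximal induced matchings.
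\end{abstract}

\section{Introduction}

Moon and Moser~\cite{MM} determined, for every $n$, the largest number of maximal independent sets in an $n$-vertex graph, and Hujter and Tuza~\cite{HT} did the same for triangle-free graphs. Both theorems have been refined in two directions. Connected graphs were treated by F\"uredi~\cite{Fur} and by Griggs, Grinstead, and Guichard~\cite{GGG}, and connected triangle-free graphs by Chang and Jou~\cite{CJ}. Kahn and Park~\cite{KP} proved stability versions, and Palmer and Patk\'os~\cite{PP} obtained exact bounds in terms of the largest induced union of triangles or edges.

Let $m(G)$ be the number of maximal induced matchings of an $n$-vertex graph $G$. Gupta, Raman, and Saurabh~\cite{GRS} showed that $m(G)\le10^{n/5}$. Yuan, Yang, Zheng, and Gong~\cite{YYZG} recorded the exact maximum for $n\ge8$ and gave bounds for connected graphs. The bound drops to $6^{n/4}$ for $K_5$-free graphs and to $8^{n/5}$ for $K_4$-free graphs~\cite{BLS}, and Park~\cite{Park} proved the bound $5^{n/5}$, with stability, for outerplanar graphs of girth at least five. For triangle-free graphs, the best bound that we know of is $m(G)\le3^{n/3}$, due to Basavaraju, Heggernes, van 't Hof, Saei, and Villanger~\cite{BHHSV}. It is attained by disjoint unions of copies of $K_{3,3}$. Our first result gives the answer for every order. Define $f(n)$ for $n\ge0$ by the following table, in which $+$ denotes disjoint union.
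\[
\begin{array}{c|c|l}
n\bmod 6&\ f(n)\ &\ \text{components other than }K_{3,3}\\ \hline
0&3^{n/3}&\ \text{none}\\
1&12\cdot3^{(n-7)/3}&\ K_{3,4}\\
2&\ 16\cdot3^{(n-8)/3}\ &\ 2K_{3,4},\ \ K_{4,4},\ \ 4K_{2,3},\ \ K_{2,2}+2K_{2,3},\ \text{ or }2K_{2,2}\\
3&24\cdot3^{(n-9)/3}&\ 3K_{2,3}\text{ or }K_{2,2}+K_{2,3}\\
4&4\cdot3^{(n-4)/3}&\ 2K_{2,3}\text{ or }K_{2,2}\\
5&6\cdot3^{(n-5)/3}&\ K_{2,3}
\end{array}
\]

\begin{theorem}\label{t-exact}
Every triangle-free graph $G$ on $n$ vertices satisfies $m(G)\le f(n)$. Equality holds if and only if $G$ is the disjoint union of copies of $K_{3,3}$ and one of the graphs listed in the row of $n$. In particular, the bound is attained for every $n\ge4$.
\end{theorem}

Our second result is an analogue of the theorem of Palmer and Patk\'os. Let $\kappa(G)$ be the largest $t$ such that $tK_{3,3}$ is an induced subgraph of $G$.

\begin{theorem}\label{t-stable}
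Every triangle-free graph $G$ on $n$ vertices with $\kappa(G)=t$ satisfies $m(G)\le9^t\,6^{(n-6t)/5}$. Equality holds if and only if every component of $G$ is $K_{3,3}$ or $K_{2,3}$.
\end{theorem}

Together, the two theorems settle the connected case for large $n$. Take the graph on $n-1$ vertices given by the first option in the row of $n-1$. Let $G_n$ be obtained from it by joining a new vertex to one vertex of minimum degree in each component. Constructions of this kind also appear in~\cite{Fur,GGG,YYZG}.

\begin{theorem}\label{t-connected}
For $n\ge10^7$, the graph $G_n$ is the unique connected triangle-free graph on $n$ vertices with the largest number of maximal induced matchings. If $n-1=6k+i$ with $-3\le i\le2$, this number is
\[
f(n-1)+6^{k-1}(3/2)^i\cdot\begin{cases}k-i/2&\text{if }i\le0,\\ k-i/3&\text{if }i\ge0.\end{cases}
\]
\end{theorem}

We have not optimized the threshold, and we leave the connected case open for smaller $n$. Some threshold is needed: $m(G_{12})=64$, while two copies of $K_{3,3}$ joined by an edge have $73$ maximal induced matchings.

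Theorem~\ref{t-stable} has two immediate consequences. The first comes from rewriting its bound as $3^{n/3}\rho^{(n-6t)/5}$, where $\rho=2\cdot3^{-2/3}\approx0.9615$. The second is the case $t=0$. For its algorithmic part, recall that the maximal induced matchings of $G$ are the maximal independent sets in the square of its line graph~\cite{Cam}, so they can be listed with polynomial delay~\cite{TIAS}.

\begin{corollary}\label{c-stable}
Let $0<\varepsilon\le1$. If a triangle-free graph $G$ on $n$ vertices has $m(G)\ge\varepsilon\,3^{n/3}$, then deleting at most $128\ln(1/\varepsilon)$ vertices from $G$ leaves a disjoint union of copies of $K_{3,3}$.
\end{corollary}

\begin{corollary}
A triangle-free graph on $n$ vertices that contains no $K_{3,3}$ has at most $6^{n/5}$ maximal induced matchings, and they can be listed in time $O(1.4310^n)$. This applies to triangle-free planar graphs, and the bound is attained by disjoint unions of copies of $K_{2,3}$.
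\end{corollary}

We take three ideas from~\cite{BHHSV}: turning a vertex into a twin of another, branching on the neighbors of an edge, and choosing an edge that lies in the most $4$-cycles. The estimates of that paper are too weak for our bounds. The extra saving comes mainly from the vertices of degree at most one that a branch leaves behind; leaf estimates are also used in~\cite{Park}. The proofs of the three theorems are self-contained.

\section{Definitions and Notations}

Graphs are finite and simple. We write $N(v)$ for the set of neighbors of $v$ and $\deg v$ for its size. In a triangle-free graph, $|N(x)\cup N(y)|=\deg x+\deg y$ for every edge $xy$. Two vertices are \emph{twins} if they have the same neighbors, and a \emph{leaf} is a vertex of degree $1$.

A set $M$ of edges is an \emph{induced matching} if its edges are disjoint and no edge of the graph joins two of them. It \emph{covers} the endpoints of its edges, and it is \emph{maximal} if no edge can be added to it. An edgeless graph, including the graph without vertices, has $m=1$. The function $m$ is multiplicative over components, so deleting an isolated vertex does not change it.

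A \emph{biclique} is $K_1$ or a graph $K_{a,b}$ with $a,b\ge1$. The two color classes of $K_{a,b}$ are its \emph{sides}, and $m(K_{a,b})=ab$. A \emph{biclique union} is a graph whose components are bicliques.

\section{Bicliques, Twins, and Maximal Induced Matchings}

\begin{lemma}\label{l-delete}
Let $X\subseteq V(G)$. At most $m(G-X)$ maximal induced matchings of $G$ cover no vertex of $X$. For any edge $xy$, at most $m(G-(X\cup N(x)\cup N(y)))$ of these contain $xy$, with equality if $X=\emptyset$.
\end{lemma}

\begin{proof}
Such a matching $M$ is maximal in $G-X$. If $xy\in M$, then $M\setminus\{xy\}$ is maximal in $G-(X\cup N(x)\cup N(y))$. For $X=\emptyset$, adding $xy$ reverses this map.
\qed
\end{proof}

\begin{lemma}\label{l-f}
Theorem~\ref{t-exact} holds for biclique unions. Moreover, $\rho^4\,3^{n/3}\le f(n)\le3^{n/3}$ and $f(r)f(s)\le f(r+s)$ for all $n,r,s\ge0$.
\end{lemma}

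\begin{proof}
Let $e(n)$ be the minimum of $p+2q$ over all integers $p,q\ge0$ with $q-p\equiv n\pmod6$. For $n\equiv0,1,\ldots,5$ it equals $0,2,4,3,2,1$, so $f(n)=3^{n/3}\rho^{e(n)}$. Both inequalities follow, as $e$ is subadditive.

For a biclique union $G$, the ratio $m(G)/3^{n/3}$ is a product with a factor $3^{-1/3}$ for each isolated vertex and a factor $s\,3^{-s/3}$ for each side of size $s$. Sides of size $2,3,4$ contribute $\rho,1,\rho^2$, and all other factors are less than $\rho^4$. So we may assume that there is no isolated vertex, that $p$ sides have size $2$, that $q$ sides have size $4$, and that all others have size $3$. The number of sides is even, so $q-p\equiv n\pmod 6$. Hence the ratio is $\rho^{p+2q}\le\rho^{e(n)}$. Equality holds exactly when $(p,q)$ is $(0,0)$, $(0,1)$, $(0,2)$, $(4,0)$, $(3,0)$, $(2,0)$, or $(1,0)$. Pairing the sides gives the graphs in the table.
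\qed
\end{proof}

\begin{lemma}\label{l-hub}
Let $G$ be a connected triangle-free graph on $n$ vertices with $G-v=K_{a_1,b_1}+\cdots+K_{a_k,b_k}$, where $k\ge1$ and all $a_i,b_i\ge2$. Suppose that $v$ has $t_i$ neighbors in the $i$th component, lying in the side of size $a_i$, and let $r_i=\max\{1,(a_i-t_i)b_i\}$. Then
\begin{equation}\label{e-hub}
m(G)=\prod_i a_ib_i+\sum_i t_i\prod_{j\ne i}r_j .
\end{equation}
If $G$ is not a biclique, then $m(G)<f(n)$.
\end{lemma}

\begin{proof}
Every maximal induced matching of $G-v$ is maximal in $G$. This gives the first term, and Lemma~\ref{l-delete} applied to the edges at $v$ gives the second.

Put $x_i=t_i/a_i$ and $s_i=r_i/(a_ib_i)$. Then $s_i=1-x_i$ if $x_i<1$, and $s_i\le1/4$ if $x_i=1$. We claim that $Q=\sum_ix_i\prod_{j\ne i}s_j$ is less than $1$ if $G$ is not a biclique. Let $p$ be the number of indices with $x_i=1$. For the other indices, take independent events of probabilities $x_i$. Let $\alpha>0$ and $\beta$ be the probabilities that none and that exactly one of them occurs. Then $\alpha+\beta\le1$ and $Q\le p\,4^{1-p}\alpha+4^{-p}\beta$. This is less than $1$ unless $p=1$ and $\beta=0$, in which case $k=1$ and $G$ is a biclique.

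With $b=\min_ib_i$, we obtain $m(G)<(1+1/b)\prod_ia_ib_i$. The right-hand side is the value of $m$ for a biclique union on $n$ vertices, so it is at most $f(n)$.
\qed
\end{proof}

The next lemma is a quantitative form of the twin lemma of~\cite{BHHSV}.

\begin{lemma}\label{l-twin}
Let $x$ and $y$ be vertices of a triangle-free graph $G$ such that no induced matching covers both. Suppose that they are covered by $m_x$ and $m_y$ maximal induced matchings, respectively. Let $G'$ be obtained from $G-y$ by adding $y$ back as a twin of $x$. Then $G'$ is triangle-free and $m(G')\ge m(G)-m_y+m_x$.
\end{lemma}

\begin{proof}
Adding a twin creates no triangle. The $m(G)-m_y$ matchings that do not cover $y$ are maximal in $G-y$. They remain maximal in $G'$, because if an edge $yz$ could be added to one of them, then so could $xz$. Among them, $m_x$ cover $x$, and exchanging $x$ and $y$ in these gives $m_x$ further ones.
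\qed
\end{proof}

\section{Proofs of Theorems~\ref{t-exact} and~\ref{t-stable}}

We prove both theorems with one case analysis, which uses two sequences of weights:
\[
\text{scale I: }\ w_r=144/f(r),\qquad\qquad\text{scale II: }\ w_r=144\cdot6^{-r/5}.
\]
In both scales $w_0=144$, $w_{r+s}\le w_rw_s/144$, and $w_{r+1}\le\frac34w_r$. We also put
\[
\ell_r=\max\{\tfrac78w_r,\ w_{r+1}+w_{r+5}\}.
\]
The values are as follows; those in scale II are rounded up.
{\small
\[
\begin{array}{c|cccccccccccc}
r&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
w_r\ (\mathrm I)&108&81&54&36&24&16&12&9&6&4&8/3&16/9\\
\ell_r\ (\mathrm I)&&&&31.5&21&44/3&97/9&63/8&21/4&&&\\
w_r\ (\mathrm{II})&100.632&70.324&49.145&34.344&24&16.772&11.721&8.191&5.724&4&2.796&1.954\\
\ell_r\ (\mathrm{II})&&&&30.051&21&14.676&10.256&7.167&5.009&&&
\end{array}
\]}
The symbol $\pr{\alpha}{\beta}$ stands for $\alpha$ in scale I and for $\beta$ in scale II. Each maximum below is taken over the possible values $k$ of a vertex degree. Since both sequences decrease by a factor of at least $4/3$ in each step, only $k\le5$ has to be checked. Three maxima occur repeatedly:
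\begin{align*}
P_1&=\max_k\,k\,w_{k+3}\le\pr{48}{50.32},\\
P_2&=\max_k\,(w_{k+3}+(k-1)w_{k+4})\le\pr{40}{40.78},\\
P_3&=\max_k\,((k-1)w_{k+3}+w_{k+4})\le\pr{45}{45.27}.
\end{align*}

A graph has \emph{property} (T) if any two vertices that are not covered by a common induced matching are twins. In such a graph, $N(x)\subseteq N(y)$ implies $N(x)=N(y)$.

\begin{definition}
A connected triangle-free graph $G$ that is not a biclique is \emph{critical} if $144\,m(G-S)\le w_{|S|}\,m(G)$ for all $S\subseteq V(G)$. In scale I we also require that every vertex is covered by more than $m(G)/4$ maximal induced matchings, and that $G$ has property {\rm(T)} if its minimum degree is at least $3$.
\end{definition}

\begin{lemma}\label{l-critical}
If Theorem~\ref{t-exact} fails, then there is a critical graph in scale I. If Theorem~\ref{t-stable} fails, then there is a critical graph in scale II.
\end{lemma}

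\begin{proof}
Suppose that Theorem~\ref{t-exact} fails. By Lemma~\ref{l-f}, some triangle-free graph $G$ on $n$ vertices is not a biclique union and has $m(G)\ge f(n)$. Choose $G$ with $n$ minimum, then with $m(G)$ maximum, and then with the most pairs of twins. As $f(r)f(s)\le f(r+s)$, the graph $G$ is connected, and $m(G-S)\le f(n-|S|)\le m(G)/f(|S|)$ for all nonempty $S$.

If a vertex $v$ is covered by at most $m(G)/4$ maximal induced matchings, then $m(G-v)\ge\frac34f(n)\ge f(n-1)$. So $G-v$ is one of the graphs of Theorem~\ref{t-exact}, and Lemma~\ref{l-hub} gives the contradiction $m(G)<f(n)$.

Now suppose that $G$ has minimum degree at least $3$ and that $x,y$ violate (T). We may assume that $m_x\ge m_y$, and in case of equality that $x$ has at least as many twins as $y$. The graph $G'$ of Lemma~\ref{l-twin} has $m(G')\ge m(G)$. Twins in $G-y$ remain twins in $G'$, so if $m(G')=m(G)$, then $G'$ has more pairs of twins than $G$. By the choice of $G$, it follows that $G'$ is a biclique union. Hence $G-y=G'-y$ is a biclique union of minimum degree at least $2$, and Lemma~\ref{l-hub} again gives a contradiction.

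For Theorem~\ref{t-stable}, let $\gamma=6^{1/5}$ and $\Phi(G)=9^{\kappa(G)}\gamma^{|V(G)|-6\kappa(G)}$. The sequence $s\gamma^{-s}$ increases strictly up to $s=3$ and decreases strictly afterwards. It follows that every biclique satisfies $m\le\Phi$, with equality exactly for $K_{2,3}$ and $K_{3,3}$. Both $m$ and $\Phi$ are multiplicative over components. So a smallest counterexample $G$ is connected, is not a biclique, and has $m(G)\ge\Phi(G)$. Since $\kappa(G-S)\le\kappa(G)$ and $\gamma^6<9$, we get $m(G-S)\le\Phi(G-S)\le\gamma^{-|S|}m(G)$ for all nonempty $S$.
\qed
\end{proof}

In the rest of this section $G$ is a critical graph in one of the two scales, and we derive a contradiction. The \emph{mass} of a family of $h$ maximal induced matchings of $G$ is $144h/m(G)$. Let $q(v)$ be the mass of those that cover $v$. In scale II we have $q(v)\ge144-w_1$ by Lemma~\ref{l-delete}. Hence
\begin{equation}\label{e-q}
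q(v)>\pr{36}{43.368}\qquad\text{for every }v\in V(G).
\end{equation}

The \emph{branch} $(xy,X)$ is the family of maximal induced matchings that contain the edge $xy$ and cover no vertex of $X$. Its \emph{remainder} is obtained from $G$ by deleting $X\cup N(x)\cup N(y)$, and possibly some vertices that have become isolated. The branch has \emph{depth} $r$ if at least $r$ vertices are deleted, and then its mass is at most $w_r$. It is \emph{weak} if the remainder has a vertex of degree at most $1$.

To \emph{branch on} an edge $uv$, we order the vertices of $(N(u)\cup N(v))\setminus\{u,v\}$ as $x_1,\ldots,x_p$. A maximal induced matching contains $uv$ if and only if it covers none of them. The \emph{branches at} $x_i$ are the branches $(x_iy,\{x_1,\ldots,x_{i-1}\})$ with $y\in N(x_i)\setminus\{x_1,\ldots,x_{i-1}\}$, and $C(x_i)$ is their total mass. We name a branch by its edge and write $[xy]$ for its mass. Then
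\begin{equation}\label{e-total}
[uv]+C(x_1)+\cdots+C(x_p)=144 .
\end{equation}
We call the left-hand side the \emph{total}, so any bound on the total below $144$ is a contradiction. Vertices outside $N(u)\cup N(v)$ are \emph{outer}, and $o(x)$ is the number of outer neighbors of $x$.

\begin{lemma}\label{l-leaf}
If $|S|=r$ and $H=G-S$ has a vertex of degree at most $1$, then $144\,m(H)/m(G)\le\ell_r$. Hence a weak branch of depth $r$ has mass at most $\ell_r$, and $G$ has minimum degree at least $2$.
\end{lemma}

\begin{proof}
The last statement follows from the first, since $\ell_0<144$. Degrees and neighborhoods in this proof refer to $H$. Let $\deg v\le1$. If $v$ lies in a component $K_1$ or $K_2$, then $m(H)=m(H-v)$ and we get the bound $w_{r+1}$. Otherwise let $u$ be the neighbor of $v$. If $\deg u\ge4$, then distinguishing whether $v$ is covered gives the bound $w_{r+1}+w_{r+5}$.

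In the remaining cases we branch on $uv$ in $H$. A branch of depth $s$ contributes at most $w_{r+s}\le w_rw_s/144$. It therefore suffices to show that the weights $w_s$ of the branches add up to at most $126=\frac78\cdot144$. In every branch, $v$ is deleted or isolated.

If $N(u)=\{v,a\}$, then each branch at $a$ has depth $\deg a+2$. The sum is at most $w_3+\max_kk\,w_{k+2}=w_3+72\le126$.

Let $N(u)=\{v,a,b\}$, where $a$ is adjacent to no more leaves than $b$ is, and use the order $a,b$. Let $J$ be the set of outer vertices $y$ with $\emptyset\ne N(y)\subseteq\{a,b\}$. The branch $uv$ has depth $4+|J|$. A branch $ay$ has depth $\deg a+2$ if $y$ is a leaf, and $\deg a+3$ otherwise. A branch $by$ has depth $\deg b+3$, and even $\deg b+4$ if $y\notin J\cup\{u\}$.

If $J=\emptyset$, then the sum is at most $w_4+P_1+P_2\le\pr{124}{125.45}$. Otherwise, according as $a$ is adjacent to no leaf, one leaf, or at least two leaves, we have $|J|\ge1$, $2$, or $4$. The sum is then at most, respectively,
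\begin{align*}
w_5+2P_1&\le\pr{120}{124.64},\\
w_6+\max_k(w_{k+2}+(k-1)w_{k+3})+P_1&\le\pr{124}{125.45},\\
w_8+\max_k(w_{k+3}+(k-1)w_{k+2})+P_1&\le\pr{121}{123.3}.
\end{align*}
\qed
\end{proof}

\begin{lemma}\label{l-22}
The vertices of degree $2$ in $G$ are pairwise non-adjacent.
\end{lemma}

\begin{proof}
Suppose that $N(u)=\{v,a\}$ and $N(v)=\{u,b\}$. We branch on $uv$ in the order $a,b$.

First let $ab\in E(G)$. As $G\ne K_{2,2}$, the branch $ab$ has depth $5$. The branch $au$ has depth $\deg a+2$. The other branches at $a$ leave $v$ isolated, so they have depth $\deg a+3$. The same holds for $b$. The total is at most
\[
w_4+w_5+2\max_k(w_{k+2}+(k-2)w_{k+3})\le140 .
\]

Now let $ab\notin E(G)$. Every branch $ay$ with $y\ne u$ is weak because of $v$, so $C(a)\le\max_k(w_{k+2}+(k-1)\ell_{k+2})\le\pr{67.5}{66}$. In every branch at $b$, the vertex $a$ is deleted and $u$ is deleted or isolated. So these branches have depth $\deg b+3$, and a branch $by$ with $y\ne v$ has depth $\deg b+4$ unless $N(y)=\{a,b\}$. If no vertex has neighborhood $\{a,b\}$, then the total is at most $w_4+C(a)+P_2\le143.5$. Otherwise such a vertex is isolated in the branch $uv$, and the total is at most $w_5+C(a)+P_1\le140.4$.
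\qed
\end{proof}

\begin{lemma}\label{l-deg2}
$G$ has minimum degree at least $3$.
\end{lemma}

\begin{proof}
Suppose that $N(v)=\{u,z\}$ with $\deg u\le\deg z$. By Lemma~\ref{l-22} we have $\deg u\ge3$. Since $q(v)\le w_{\deg u+2}+w_{\deg z+2}$, inequality~\eqref{e-q} forces $\deg u=3$ and $\deg z\le4$. Let $N(u)=\{v,a,b\}$. We branch on $uv$. Applying~\eqref{e-q} to $v$ also gives the following.
\begin{itemize}
\item[(i)] If $\deg z=4$, then the scale is I and $o(y)\ge1$ for every outer vertex $y$.
\item[(ii)] If the branches $uv$ and $zv$ are both weak, then the scale is I.
\end{itemize}

\noindent{\em Case 1. Both $a$ and $b$ are adjacent to $z$.}

\smallskip\noindent
Use the order $a,b,z$, with $\deg a\le\deg b$. No outer vertex has neighborhood $\{a,b\}$, since it would be isolated in both branches $uv$ and $zv$, giving $q(v)\le2w_6$. In a branch $ay$ or $by$ with $y$ outer, $v$ is isolated. Hence these branches have depths $\deg a+3$ and $\deg b+4$, respectively.

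If $\deg z=3$, then $\deg b\ge3$ because $G\ne K_{2,3}$. The total is at most
\[
2w_5+P_1+\max_{k\ge3}(2w_{k+3}+(k-2)w_{k+4})\le\pr{140}{143.6}.
\]
If $\deg z=4$, then $C(z)\le w_6+w_7$, as $u$ is isolated when $z$ is matched to its outer neighbor. In scale I the total is at most $w_5+P_3+P_2+w_6+w_7=137$.

\medskip
In the other cases $bz\notin E(G)$, and $b$ comes last in the order. The branch $bu$ then has depth $\deg b+4$. A branch $by$ with $y\ne u$ has depth $\deg b+4+o(y)$, because $a$ and $z$ are deleted and $v$ is isolated. Put
\[
P_4=\max_kk\,w_{k+4}\le\pr{36}{35.17},\quad P_5=\max_k(w_{k+4}+(k-1)w_{k+5})\le\pr{30}{28.5}.
\]
If some outer vertex $y$ has $o(y)=0$, then $[uv]\le w_6$ and $C(b)\le P_4$. Otherwise $C(b)\le P_5$. Therefore
\begin{equation}\label{e-b}
[uv]+C(b)\le\pr{54}{52.5},\quad\text{and}\quad[uv]+C(b)\le52\ \text{ if $uv$ is weak.}
\end{equation}

\noindent{\em Case 2. The vertex $z$ is adjacent to $a$ but not to $b$.}

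\smallskip\noindent
Use the order $a,z,b$. As in Case~1, $C(a)\le P_1$, and $C(a)\le P_3$ if $\deg z=4$. Every branch $zy$ with $y$ outer is weak because of $u$.

Let $\deg z=3$, and let $y$ be the outer neighbor of $z$. By the symmetry between $u$ and $z$ we may assume that $\deg y\ge\deg b$. If $\deg y\ge3$, then the total is at most $P_1+w_5+\ell_6+\pr{54}{52.5}\le141.5$. Otherwise $y$ makes $uv$ weak and $b$ makes $zv$ weak. By (ii) the scale is I, and the total is at most $48+2\ell_5+52=142$.

Let $\deg z=4$, so that the scale is I. If $z$ has an outer neighbor of degree $2$, then $uv$ is weak and the total is at most $45+w_6+2\ell_6+52<143$. Otherwise it is at most $45+w_6+2\ell_7+54<137$.

\medskip
By Cases 1 and 2, we may now assume that no vertex of degree $2$ lies on a $4$-cycle. We use the order $z,a,b$. The branch $au$ has depth $\deg a+4$. A branch $ay$ with $y\ne u$ has depth $\deg a+3+o(y)$, and one more if $y$ is adjacent to $b$. Let $j(x)$ be the number of neighbors of $x$ that have degree $2$. If $j(z)\ge2$, then $uv$ is weak.

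\medskip\noindent{\em Case 3. The vertex $v$ can be chosen so that $\deg z=4$.}

\smallskip\noindent
By (i), the scale is I, $C(a)\le P_4=36$, and $C(b)\le P_5=30$. Also $C(z)\le48+4j(z)$. So the total is at most $24+52+66=142$ if $j(z)=1$, and at most $21+56+66=143$ if $j(z)=2$.

If $j(z)\ge3$, then $z$ has two outer neighbors of degree $2$. By (i) they are not adjacent to $a$ or $b$, and they have no common neighbor except $z$. So one of them makes any given branch at $a$ or $b$ weak. The total is at most
\[
21+64+\max_kk\,\ell_{k+4}+\max_k(\ell_{k+4}+(k-1)\ell_{k+5})\le85+32.34+26.53<144 .
\]

\noindent{\em Case 4. All neighbors of vertices of degree $2$ have degree $3$.}

\smallskip\noindent
We may assume that $j(z)\le j(u)$. First let $j(z)=1$, so that $C(z)\le w_5+2w_6$. If $o(y)\ge2$ for all outer $y$, then $C(a)\le P_5$, and by~\eqref{e-b} the total is at most $140$. If the least value of $o(y)$ over outer $y$ is $1$, then the total is at most $\ell_5+w_5+2w_6+P_4+P_5\le143$.

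Suppose that some outer $y$ has $o(y)=0$. Every such $y$ is adjacent to all of $z,a,b$. Indeed, otherwise it has degree $2$, and then it is adjacent to $z$ or lies on a $4$-cycle. Hence $C(a)\le P_4$ still holds, and the branch $zy$ leaves $u$ isolated. The total is at most $w_5+w_6+w_7+P_4+52\le140$.

Now let $j(z)\ge2$, and choose $a$ of degree $2$. Then $uv$ and $zv$ are weak, so the scale is I. The outer neighbor $a'$ of $a$ has degree $3$ and is not adjacent to $b$. If $a'$ is adjacent to $z$, then $a$ is isolated in the branch $zv$, and $[zv]+C(a)\le3w_6=48$. Otherwise $o(a')=2$, and $[zv]+C(a)\le\ell_5+w_6+w_7=49$.

If $j(z)=2$, then the total is at most $49+w_5+w_6+52=141$. If $j(z)=3$, then $\deg b=2$ as well. The outer neighbor of $b$ has degree $3$ and is adjacent to neither $a$ nor $z$, so $C(b)\le w_6+w_8=25$. The total is at most $\ell_5+49+2w_5+25=143$.
\qed
\end{proof}

\begin{lemma}\label{l-T}
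$G$ has maximum degree at most $5$, has two adjacent vertices of degree $3$, and has property {\rm(T)}.
\end{lemma}

\begin{proof}
We use~\eqref{e-q} throughout. A vertex $x$ of degree at least $6$ has $q(x)\le6w_9\le36$. If all degrees are at least $4$, then $q(x)\le4w_8\le36$ for every $x$. A vertex $x$ of degree $3$ without a neighbor of degree $3$ has $q(x)\le3w_7\le36$. This proves the first two statements.

In scale I, property (T) holds by definition. Suppose that $x$ and $y$ violate it in scale II, and that $x$ has a neighbor $x'\notin N(y)$. For every such $x'$, the branch $(xx',\emptyset)$ leaves $y$ isolated. If $\deg x\ge4$, then $q(x)\le3w_7+w_8\le43.354$. If $\deg x=3$ and there are two choices for $x'$, then $q(x)\le w_6+2w_7<41$.

So $\deg x=3$, and $x$ and $y$ have exactly two common neighbors. Then $y$ has a neighbor $y'\notin N(x)$, and $\deg y=3$ by symmetry. Moreover $x'y'\in E(G)$, as otherwise $\{xx',yy'\}$ is an induced matching. If $\deg y'\ge4$, then $q(y)\le2w_6+w_8<42$. Otherwise $y'$ makes the branch $(xz,\emptyset)$ weak for both common neighbors $z$, so $q(x)\le2\ell_6+w_7<42$.
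\qed
\end{proof}

Call an edge \emph{cubic} if both its endpoints have degree $3$. For a cubic edge $uv$ we write $A=\{a,b\}=N(u)\setminus\{v\}$ and $B=\{c,d\}=N(v)\setminus\{u\}$. Every outer vertex $y$ satisfies
\begin{equation}\label{e-outer}
o(y)\ge1 .
\end{equation}
Indeed, if $N(y)\subseteq A\cup B$, then we may assume that $A\subseteq N(y)$. No induced matching then covers both $u$ and $y$, although $v\in N(u)\setminus N(y)$. This contradicts (T).

\begin{lemma}\label{l-matching}
For every cubic edge $uv$, the edges between $A$ and $B$ form a matching.
\end{lemma}

\begin{proof}
Suppose that $c$ is adjacent to both $a$ and $b$. By (T), $c$ is a twin of $u$. If $d$ is also adjacent to both, then (T) gives $G=K_{3,3}$, which is excluded.

\medskip\noindent{\em Case 1. The edge $uv$ can be chosen so that $d$ is adjacent to one of $a,b$, say to $a$.}

\smallskip\noindent
Then $a$ is a twin of $v$. We may exchange $(u,c,d)$ with $(v,a,b)$, so assume that $\deg b\ge\deg d$. Branch on $uv$ in the order $b,d,a,c$. The branches $uv$, $au$, $ac$, $cv$ have depth $6$. The branches $dv$ and $da$ have depth $\deg d+4$. The other branches at $d$ leave $u$ and $c$ isolated and have depth $\deg d+5$.

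If $\deg d=3$, then every branch at $b$ is weak, because of $d$ for $bu$ and $bc$, and because of $v$ for the others. The total is at most $4w_6+2w_7+w_8+\max_kk\,\ell_{k+3}\le\pr{141}{142.75}$. If $\deg d\ge4$, then it is at most $4w_6+2w_8+2w_9+4w_7\le142$.

\medskip\noindent{\em Case 2. No such choice exists.}

\smallskip\noindent
Use the order $a,b,c,d$. We have $[uv]+C(c)\le2w_6$. The branches $ay$ and $by$ with $y$ outer are weak because of $v$. Hence
\[
C(a)\le\max_k(2w_{k+3}+(k-2)\ell_{k+3})\le\pr{46.67}{48.22}.
\]
If $\deg b\ge4$, then the same expression gives $C(b)\le\pr{45.56}{43.96}$. If $\deg b=3$, then the outer neighbor of $b$ is not adjacent to $a$, as otherwise Case~1 applies to $ub$. So $C(b)\le2w_6+\ell_7$, which obeys the same bound. The branch $dv$ has depth $6+o(d)$, and $dy$ has depth $6+o(d)+o(y)$ for $y$ outer. Here $o(d)\ge2$.

If no outer neighbor of $d$ has a neighbor in $A$, then $C(d)\le w_8+2w_{10}$, and the total is at most $\pr{141.23}{141.93}$. Otherwise we may assume that an outer vertex $y$ is adjacent to $d$ and $a$. The branch $ay$ leaves $v$ isolated, so
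\[
C(a)\le\max_k(2w_{k+3}+(k-3)\ell_{k+3}+w_{k+4})\le\pr{44}{45.27}.
\]
By~\eqref{e-outer}, $C(d)\le w_8+2w_9$, and the total is at most $\pr{142.56}{142.42}$.
\qed
\end{proof}

\begin{lemma}\label{l-last}
There is no critical graph in either scale.
\end{lemma}

\begin{proof}
Choose a cubic edge $uv$ for which the number $j$ of edges between $A$ and $B$ is maximum. We call these edges \emph{links}, and their endpoints \emph{linked}. An outer vertex $y$ is \emph{thin} if $o(y)=1$, and \emph{mixed} if it has neighbors in both $A$ and $B$. A thin vertex has at least two neighbors in $A\cup B$. If it is not mixed, then these neighbors form the set $A$ or the set $B$, and we call it an \emph{$A$-vertex} or a \emph{$B$-vertex} accordingly. We need two observations.
\begin{itemize}
\item[(a)] Let $x\in B$ have degree $3$. Then at most one outer vertex is adjacent to both $c$ and $d$. If there is one, then $j\ge1$, and $j=2$ if $x$ is linked. The same holds for $A$.
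\item[(b)] A linked vertex $x\in B$ of degree $3$ has no mixed neighbor.
\end{itemize}
For (a), apply Lemma~\ref{l-matching} and the maximality of $j$ to the cubic edge $vx$. For (b), let $N(x)=\{v,a,y\}$ with $y$ mixed. Then $y$ is adjacent to $b$, and the pair $u,x$ violates (T).

We branch on $uv$ in the order $a,b,c,d$. By Lemma~\ref{l-matching} and~\eqref{e-outer}, the depths are as follows, where $y$ denotes an outer vertex.
\begin{itemize}
\item The branches $au$ and $ay$ have depth $\deg a+3$. A link $ax$ has depth $\deg a+\deg x$.
\item The branch $bu$ has depth $\deg b+3$. A link $bx$ has depth $\deg b+\deg x+1$. A branch $by$ has depth $\deg b+3$ if $y$ is an $A$-vertex, and $\deg b+4$ otherwise.
\item For $x\in A$, the branch $xy$ is weak because of $v$ if $x$ is linked or $y$ is mixed. If both hold, then $v$ is isolated and the depth increases by one.
\item The branch $cv$ has depth $6+o(c)$. A branch $cy$ has depth $6+o(c)$ if $y$ is thin and not adjacent to $d$, in which case $y$ is mixed. Otherwise it has depth $7+o(c)$.
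\item The branch $dv$ has depth $6+o(d)$. A branch $dy$ has depth $7+o(d)$ if $y$ is thin, and $8+o(d)$ otherwise.
\end{itemize}
For $x\in B$, let $s(x)=0$ if $x$ is not linked, $s(x)=1.2$ if $x$ is linked and has degree $3$, and $s(x)=4.2$ if $x$ is linked and has larger degree. Let $\mu$ be the number of mixed vertices.

\medskip\noindent
{\em Claim. If there is no $A$-vertex, then $C(a)+C(b)\le\pr{88}{90.54}-s(c)-s(d)-\mu$.}

\smallskip\noindent
Ignoring the effect of mixed vertices, and maximizing over the degrees $3,4,5$, the list above gives the following bounds. The first row does not use the absence of $A$-vertices.
\[
\begin{array}{c|c|c|c}
&\ \text{not linked}\ &\ \text{linked to degree }3\ &\ \text{linked to degree}\ge4\\ \hline
C(a)&\pr{48}{50.32}&\pr{46.67}{48.22}&\pr{42.67}{43.17}\\
C(b)&\pr{40}{40.22}&\pr{38.78}{38.75}&\pr{35.78}{35.22}
\end{array}
\]
The second and third columns are smaller than the first by at least $1.2$ and $4.2$. Each mixed neighbor replaces a term $w_r$ by $\ell_r$, or a term $\ell_r$ by $w_{r+1}$. For $r\le8$ this saves more than $1$. The value $r=9$ occurs only when $\deg b=5$. In that case the three bounds for $C(b)$ are at most $33$, $31$, and $29$, which is more than $4$ below the entries of the table, and $b$ has at most four mixed neighbors. This proves the claim.

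\medskip\noindent{\em Case 1. There is no thin vertex.}

\smallskip\noindent
We have $C(c)\le w_{6+o(c)}+o(c)w_{7+o(c)}$ and $C(d)\le w_{6+o(d)}+o(d)w_{8+o(d)}$. A vertex $x\in B$ with $o(x)=1$ is linked. Hence $C(c)-s(c)\le\pr{21}{19.64}$ and $C(d)-s(d)\le\pr{17}{16.25}$. With the claim and $[uv]\le w_6$, the total is at most $\pr{142}{143.21}$.

\medskip
In the remaining cases there is a thin vertex, so $[uv]\le\ell_6$.

\medskip\noindent{\em Case 2. There is no $A$-vertex or there is no $B$-vertex.}

\smallskip\noindent
By symmetry, assume that there is no $A$-vertex. Let $C'(c)$ be $C(c)-s(c)$ minus the number of thin neighbors of $c$ that are not adjacent to $d$. Let $C'(d)$ be $C(d)-s(d)$ minus the number of thin mixed neighbors of $d$. These two sets of neighbors are disjoint and consist of mixed vertices. So the claim bounds the total by
\begin{equation}\label{e-net}
\pr{102.67}{105.22}+C'(c)+C'(d).
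\end{equation}
Each outer neighbor contributes at most $w_{6+o(c)}-1$ to $C'(c)$. It contributes at most $w_{7+o(d)}-1$ to $C'(d)$, unless it is a $B$-vertex, which contributes at most $w_{7+o(d)}$. Using (b) for the first column and (a) for the second, we obtain the following bounds. The columns describe the vertex of the row.
\[
\begin{array}{c|c|c|c}
&\ \text{linked, degree }3\ &\ \text{not linked, degree }3\ &\ \text{degree}\ge4\\ \hline
C'(c)&\pr{19.8}{18.72}&\pr{25}{22.58}&\pr{21}{19.9}\\
C'(d)&\pr{19.8}{18.72}&\pr{20}{18.64}&\pr{18}{17.73}
\end{array}
\]
If some vertex of $B$ is linked or has degree at least $4$, we name it $c$. Then \eqref{e-net} is at most $\pr{143.67}{143.84}$.

Otherwise $j=0$, and by (a) no outer vertex is adjacent to both $c$ and $d$. Thus $C'(d)\le w_8+2(w_9-1)\le\pr{19}{17.64}$. If some vertex of $B$ has no thin neighbor, we name it $c$. Then $C'(c)\le w_8+2w_9$, and \eqref{e-net} is at most $142.67$.

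If both have thin neighbors, then $cv$ and $dv$ are weak. Moreover, if $x\in A$ is adjacent to a thin neighbor of $c$, then $xu$ is weak because of $c$. None of these three savings has been used, and each exceeds $1$. So the total is at most $\pr{102.67}{105.22}+\pr{25}{22.58}+\pr{19}{17.64}-3\le143.67$.

\medskip\noindent{\em Case 3. There are both an $A$-vertex and a $B$-vertex.}

\smallskip\noindent
The $A$-vertex makes the branches $cv$ and $dv$ weak. In scale II, all of $a,b,c,d$ have degree $3$, since otherwise $q(u)$ or $q(v)$ is at most $\ell_6+w_6+w_7<43.2$. By (a) we then have $j=2$. The total is at most
\[
\ell_6+(2w_6+\ell_6)+(w_6+w_7+\ell_6)+2(\ell_7+w_8)<143 .
\]

So the scale is I. If $j=0$, then $a,b,c,d$ have degree at least $4$ by (a). A matching either contains one of the five edges at $u$ or $v$, or covers neither vertex. This gives $144\le\ell_6+4w_7+w_2<143.67$.

Hence we may assume that $ac$ is a link. We have $C(d)\le\ell_{6+o(d)}+o(d)w_{7+o(d)}\le19.88$. If $\deg c=3$, then $C(a)\le46.67$ and $C(c)\le\ell_7+w_8\le19.78$. If $\deg c\ge4$, then $C(a)\le42.67$. In that case $C(c)\le\ell_8+w_9+w_8\le22.88$, because the $B$-vertex is adjacent to $d$, and $C(c)\le19.88$ if $c$ has no thin mixed neighbor.

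If $j=2$, then $C(b)\le\max_k(w_{k+3}+w_{k+4}+(k-2)\ell_{k+3})\le42.67$. The total is at most $14.67+66.45+42.67+19.88=143.67$.

If $j=1$, then $\deg c\ge4$ by (a). As $a$ and $b$ are not twins, (T) gives $b$ a neighbor that is not adjacent to $a$. Hence $C(b)\le P_3=45$. If $c$ has no thin mixed neighbor, then the total is at most $14.67+42.67+45+2\cdot19.88=142.1$. Otherwise such a neighbor is adjacent to $b$ and not to $a$, so $C(b)\le\max_k((k-1)w_{k+3}+\ell_{k+4})\le43.88$. The total is then at most $14.67+42.67+43.88+22.88+19.88=143.98$.
\qed
\end{proof}

Theorems~\ref{t-exact} and~\ref{t-stable} follow from Lemmas~\ref{l-critical} and~\ref{l-last}.

\section{Proof of Theorem~\ref{t-connected}}

We use two facts about a triangle-free graph $H$ on $n$ vertices. First, if $m(H)\ge\frac12\,3^{n/3}$, then by Corollary~\ref{c-stable} there is a set $X$ of at most $88$ vertices such that $H-X$ is a disjoint union of copies of $K_{3,3}$. Second, by Lemma~\ref{l-delete} and Theorem~\ref{t-exact}, a vertex of degree $k$ is covered by at most $k\,3^{(n-k-1)/3}$ maximal induced matchings. We also recall that $f(n)>0.85\cdot3^{n/3}$.

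\begin{lemma}\label{l-gap}
If $H$ is a triangle-free graph on $n$ vertices and $m(H)<f(n)$, then $m(H)\le(1-3^{-2000})f(n)$.
\end{lemma}

\begin{proof}
We may assume that $m(H)>0.9f(n)$, so a set $X$ as above exists. Since $f(n-1)\le\frac34f(n)$, every vertex is covered by more than $0.15f(n)>0.12\cdot3^{n/3}$ maximal induced matchings. By the second fact, all degrees are at most $11$. So at most $968$ components of $H-X$ have a neighbor in $X$.

Therefore $H=H_0+tK_{3,3}$, where $H_0$ has $n_0\le88+6\cdot968=5896$ vertices. We have $m(H)/f(n)=m(H_0)/f(n_0)$. The lemma follows, because $9f(n_0)$ is an integer less than $3^{2000}$.
\qed
\end{proof}

Let $n\ge10^7$, and let $G$ be a connected triangle-free graph on $n$ vertices with $m(G)$ maximum. By~\eqref{e-hub}, $m(G)\ge m(G_n)>f(n-1)>\frac12\,3^{n/3}$. Take $X$ as above. As $G$ is connected, every component of $G-X$ has a neighbor in $X$. So some $v\in X$ has degree at least $(n-88)/528>18000$.

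By the second fact, fewer than $3^{-2000}f(n-1)$ maximal induced matchings cover $v$. Hence $m(G-v)>(1-3^{-2000})f(n-1)$. By Lemma~\ref{l-gap}, $G-v$ is one of the extremal graphs of Theorem~\ref{t-exact}. In the notation of Lemma~\ref{l-hub},
\[
m(G)=f(n-1)+R\sum_i\frac{t_i}{r_i},\qquad\text{where }R=\prod_ir_i .
\]

For a component $K_{2,2}$, $K_{2,3}$, $K_{3,3}$, $K_{3,4}$, or $K_{4,4}$, the largest possible value of $r_i$ is $2$, $4$, $6$, $9$, or $12$, respectively. It is attained exactly when $v$ has a single neighbor in the component and this neighbor has minimum degree there. Any other attachment gives at most $8/9$ of this value, and at most half of it for $K_{3,3}$.

Next we compare the products of these largest values. They are $72$ and $81$ for $K_{4,4}+K_{3,3}$ and $2K_{3,4}$. They are $12$ and $16$ for $K_{2,2}+K_{3,3}$ and $2K_{2,3}$. They are $256$ and $486$ for $4K_{2,3}$ and $2K_{3,4}+K_{3,3}$. These three exchanges lead from every extremal graph to the first option in its row.

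Let $R_0$ be the value of $R$ for $G_n$, and suppose that $G$ is not isomorphic to $G_n$. Let $p$ be the number of components $K_{3,3}$ with $t_i\ge2$. By the two preceding paragraphs, $R\le R_0\min\{8/9,2^{-p}\}$. At most four components differ from $K_{3,3}$, so $\sum_it_i/r_i\le n/36+3p+16$. On the other hand, at least $(n-16)/6$ of the components used to build $G_n$ are copies of $K_{3,3}$. Hence
\[
m(G)-f(n-1)\le R_0\Bigl(\frac89\Bigl(\frac n{36}+16\Bigr)+\frac32\Bigr)<R_0\,\frac{n-16}{36}\le m(G_n)-f(n-1),
\]
a contradiction. So $G$ is isomorphic to $G_n$.

It remains to evaluate $m(G_n)$. If $n-1=6k+i$ with $-3\le i\le2$, then $G_n$ is built from $k$ components. Of these, $|i|$ are copies of $K_{2,3}$ if $i<0$ and copies of $K_{3,4}$ if $i>0$, and the rest are copies of $K_{3,3}$. Thus $R_0=6^k(3/2)^i$, and~\eqref{e-hub} gives the value stated in Theorem~\ref{t-connected}.

\begin{thebibliography}{99}

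\bibitem{BHHSV} M.~Basavaraju, P.~Heggernes, P.~van 't Hof, R.~Saei, Y.~Villanger. Maximal induced matchings in triangle-free graphs. \emph{J. Graph Theory} 83 (2016), 231--250.

\bibitem{BLS} M.~Basavaraju, E.\,J.~van Leeuwen, R.~Saei. Maximal induced matchings in $K_4$-free and $K_5$-free graphs. \emph{Discrete Appl. Math.} 359 (2024), 407--418.

\bibitem{Cam} K.~Cameron. Induced matchings. \emph{Discrete Appl. Math.} 24 (1989), 97--102.

\bibitem{CJ} G.\,J.~Chang, M.-J.~Jou. The number of maximal independent sets in connected triangle-free graphs. \emph{Discrete Math.} 197/198 (1999), 169--178.

\bibitem{Fur} Z.~F\"uredi. The number of maximal independent sets in connected graphs. \emph{J. Graph Theory} 11 (1987), 463--470.

\bibitem{GGG} J.\,R.~Griggs, C.\,M.~Grinstead, D.\,R.~Guichard. The number of maximal independent sets in a connected graph. \emph{Discrete Math.} 68 (1988), 211--220.

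\bibitem{GRS} S.~Gupta, V.~Raman, S.~Saurabh. Maximum $r$-regular induced subgraph problem: fast exponential algorithms and combinatorial bounds. \emph{SIAM J. Discrete Math.} 26 (2012), 1758--1780.

\bibitem{HT} M.~Hujter, Z.~Tuza. The number of maximal independent sets in triangle-free graphs. \emph{SIAM J. Discrete Math.} 6 (1993), 284--288.

\bibitem{KP} J.~Kahn, J.~Park. Stability for maximal independent sets. arXiv:1808.06666.

\bibitem{MM} J.\,W.~Moon, L.~Moser. On cliques in graphs. \emph{Israel J. Math.} 3 (1965), 23--28.

\bibitem{PP} C.~Palmer, B.~Patk\'os. On the number of maximal independent sets: from Moon--Moser to Hujter--Tuza. \emph{J. Graph Theory} 104 (2023), 440--445.

\bibitem{Park} M.~Park. Quantitative stability for maximal induced matchings in outerplanar graphs of girth at least five. arXiv:2612.09597.

\bibitem{TIAS} S.~Tsukiyama, M.~Ide, H.~Ariyoshi, I.~Shirakawa. A new algorithm for generating all the maximal independent sets. \emph{SIAM J. Comput.} 6 (1977), 505--517.

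\bibitem{YYZG} B.-J.~Yuan, Z.-Y.~Yang, L.~Zheng, S.-C.~Gong. Maximal and maximum induced matchings in connected graphs. arXiv:2410.11288.

\end{thebibliography}

\end{document}
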